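\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FK}{C^{\rm FK}}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pleijel constants under strong degeneracy]{Pleijel constants for strongly degenerate\\ Baouendi--Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count nodal domains of Dirichlet eigenfunctions of $-\Delta_x-|x|^{2\alpha}\Delta_y$ on bounded subsets of $\R^n\times\R^m$, with no restriction on the strength of the degeneracy. For $m\geq 2$ and every $\alpha\geq 0$ we prove Pleijel's bound with the Euclidean constant of $\R^m$. For $n=m=1$ and all but countably many $\alpha\geq 5/2$ we determine the optimal constant in a class of domains that contains all piecewise smooth convex domains meeting $\{x=0\}$. This constant is given by the spectrum of an anharmonic oscillator and is attained by rectangles.
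\end{abstract}

\maketitle

\section{Introduction}

For the Dirichlet Laplacian on a bounded domain in $\R^d$, let $\nu_k$ be the largest number of nodal domains of an eigenfunction belonging to the $k$-th eigenvalue. Courant \cite{Co} showed that $\nu_k\leq k$, and the argument of Pleijel \cite{Pl} gives
\begin{equation}\label{eq:pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq\gamma(\R^d):=\FK(\R^d)^{-d/2}\,\W(\R^d)^{-1}.
\end{equation}
Here the Faber--Krahn constant $\FK(\R^d)$ is the lowest Dirichlet eigenvalue of a ball of volume one, and the Weyl constant $\W(\R^d)$ is $(2\pi)^{-d}$ times the volume of the unit ball. The numbers $\gamma(\R^d)$ decrease strictly from $\gamma(\R)=1$ and $\gamma(\R^2)=0.691\ldots$ to zero \cite{BM,HPS}.

For $d\geq2$ the constant in \eqref{eq:pleijel} can be lowered slightly \cite{Bo2,St,GHLS}, and Polterovich \cite{Po} proposed $2/\pi$, the value for rectangles, as the optimal one in the plane. The left side of \eqref{eq:pleijel} has been computed in some separable problems, such as the disk \cite{Bob} and harmonic oscillators with rationally independent frequencies \cite{Ch}.

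Nodal domains of sub-Laplacians were studied in \cite{EL,FH1}. The work closest to ours is that of Frank and Helffer \cite{FH2} on the Baouendi--Grushin operator
$$
L=-\Delta_x-|x|^{2\alpha}\Delta_y\,,\qquad (x,y)\in\Omega\subset\R^n\times\R^m .
$$
They proved \eqref{eq:pleijel} with $d=n+m$ whenever $\int_\Omega|x|^{-\alpha m}\,dx\,dy<\infty$. For a bounded set meeting $\{x=0\}$ this means $\alpha<n/m$. They asked whether a similar theorem holds for $\alpha\geq n/m$, and whether it holds with the same constant. In that range the Weyl measure lives on $\{x=0\}$, so the nodal domains near this set can no longer be discarded.

We show that for $m\geq 2$ the bound holds for \emph{every} $\alpha$ with the constant $\gamma(\R^m)$ of the singular set. The constant $\gamma(\R^{n+m})$ survives somewhat beyond $\alpha=n/m$, but in general not for large $\alpha$. In the plane, where $\gamma(\R^m)=1$ carries no information, we find the \emph{optimal} constant for all but countably many $\alpha\geq 5/2$.

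The bound by $\gamma(\R^m)$ comes from a Faber--Krahn inequality whose weight is built from the eigenfunctions of an anharmonic oscillator. For the optimal constant we do not use a Faber--Krahn inequality. Instead we look at an arbitrary eigenfunction from a random point of the singular line, classify all possible limits, and count their nodal domains. Random observation points were used for nodal problems by Bourgain \cite{Bo1} and Ingremeau \cite{In}, and the ergodic approach to nodal counts is that of Nazarov and Sodin \cite{NS}. Controlling nodal domains through complex zeros along a curve is an idea from \cite{TZ,Po}. Our localization of nodal domains follows \cite{BM,Le,FH2}.

\section{Main results}

\subsection{Bounds for all exponents}

Let $\Omega\subset\R^{n+m}$ be bounded and open, with slices $\Omega(x):=\{y:(x,y)\in\Omega\}$. From now on $\nu_k$ refers to the Dirichlet realization of $L$ in $L^2(\Omega)$, and
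$$
\Pl_\alpha(\Omega):=\limsup_{k\to\infty}\frac{\nu_k}{k}\,.
$$
We write $\Pl^0$ for the same quantity for the Laplacian.

\begin{theorem}\label{main}
Let $\Omega\subset\R^{n+m}$ be bounded and open. Assume that $\Omega(0)\neq\emptyset$ and that $\{y:(0,y)\in\partial\Omega\}$ has measure zero in $\R^m$.
\begin{enumerate}
\item[(a)] If $m\geq2$, then $\Pl_\alpha(\Omega)\leq\gamma(\R^m)$ for every $\alpha\geq0$.
\item[(b)] For all $n,m\geq1$ there is an $\alpha_0>n/m$, depending only on $n$ and $m$, such that $\Pl_\alpha(\Omega)\leq\gamma(\R^{n+m})$ for $0\leq\alpha\leq\alpha_0$.
\end{enumerate}
\end{theorem}

Let $\mu_1<\mu_2\leq\ldots$ be the eigenvalues of $-\Delta+|x|^{2\alpha}$ in $L^2(\R^n)$. For $\alpha>n/m$ we set
$$
\eta_j:=\mu_j^{-(1+\alpha)/2},\qquad Z:=\sum_{j\geq1}\eta_j^m<\infty\,,\qquad p(\alpha):=\eta_1^m/Z\,.
$$

\begin{proposition}\label{lower}
Let $\alpha>n/m$, and let $G\subset\R^n$ and $\omega\subset\R^m$ be bounded domains with $0\in G$. Then $\Pl_\alpha(G\times\omega)\geq p(\alpha)\Pl^0(\omega)$. Moreover, $p(\alpha)\to1$ as $\alpha\to\infty$.
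\end{proposition}

Thus any improvement of (a) that is uniform in $\alpha$ is also an improvement of Pleijel's theorem in $\R^m$. For the cube $\omega=(0,\pi)^m$ the functions $\prod_i\sin(ly_i)$ give $\Pl^0(\omega)\geq(\W(\R^m)\pi^mm^{m/2})^{-1}$. For $m=1,2,3,4$ this number is $1$, $2/\pi$, $2/(\sqrt3\pi)$, $2/\pi^2$, which exceeds $\gamma(\R^{m+1})\approx0.692$, $0.456$, $0.297$, $0.193$. Hence the constant $\gamma(\R^{n+m})$ fails for large $\alpha$ whenever $m\leq4$, and also for any $m$ if $n$ is large.

\subsection{The optimal constant in the plane}

Now let $n=m=1$.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^2$ is a bounded, connected Lipschitz domain whose boundary is smooth except at finitely many points. There are continuous functions $f_-<f_+$ such that $\Omega(x)=(f_-(x),f_+(x))$ for $x$ near $0$.
\end{assumption}

\begin{theorem}\label{sharp}
There is a countable set $\mathcal E$ such that for all $\alpha\in[5/2,\infty)\setminus\mathcal E$ and all $\Omega$ satisfying Assumption \ref{ass},
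$$
\limsup_{k\to\infty}\frac{\nu_k}{k}\leq p(\alpha)=\frac{\mu_1^{-(1+\alpha)/2}}{\sum_{j\geq1}\mu_j^{-(1+\alpha)/2}}\,.
$$
Equality holds for every rectangle $(a,b)\times(c,d)$ with $a<0<b$. Moreover, $p(\alpha)>3/4>\gamma(\R^2)$ for all $\alpha\geq5/2$.
\end{theorem}

The bound applies to all eigenfunctions, and $\Omega$ need not admit a separation of variables. The set $\mathcal E$ consists of those $\alpha>1$ for which the $\eta_j$ are linearly dependent over $\mathbb Q$.

\subsection{Outline of the paper}

Section \ref{sec:strategy} derives both theorems from a few lemmas and propositions. Those needed for Theorem \ref{main}, together with Proposition \ref{lower}, are proved in Sections \ref{sec:weyl} and \ref{sec:fk}. Those needed for Theorem \ref{sharp} are proved in Sections \ref{sec:osc}--\ref{sec:count}. Section \ref{sec:final} lists what remains open.

\section{Proof strategy of the main results}\label{sec:strategy}

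\subsection{Preliminaries}

The letters $K$ and $c$ denote positive constants that may change from line to line. Let
$$
\q[u]:=\int\big(|\nabla_xu|^2+|x|^{2\alpha}|\nabla_yu|^2\big)\,dx\,dy\,,
$$
and let $S^1_0(D)$ be the closure of $C^1_c(D)$ in the norm $(\q[u]+\|u\|^2)^{1/2}$. We denote by $\lambda_1(D)$ the lowest Dirichlet eigenvalue of $L$ in $D$ and by $N(\lambda,D)$ the number of eigenvalues $\leq\lambda$. Let $\Pk(\lambda,D)$ be the largest number of disjoint open subsets of $D$ with $\lambda_1\leq\lambda$. By the variational principle, $\Pk\leq N$. For the Laplacian we write $N^0$ and $\Pk^0$.

Eigenfunctions are continuous, and the restriction of an eigenfunction with eigenvalue $\lambda$ to a nodal domain $D$ lies in $S^1_0(D)$; see \cite{FH1} and \cite[Section 3]{FH2}. Hence $\lambda_1(D)\leq\lambda$, and
$$
\nu_k\leq\Pk(\lambda_k,\Omega)\,,\qquad N(\lambda_k-1,\Omega)\leq k\leq N(\lambda_k,\Omega)\,.
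$$

Let $\chi_i$ be finitely many smooth functions, supported in open sets $V_i$, such that $\sum\chi_i^2=1$ and $\sum(|\nabla_x\chi_i|^2+|x|^{2\alpha}|\nabla_y\chi_i|^2)\leq E$ on $D$. Then $\sum\q[\chi_iu]\leq\q[u]+E\|u\|^2$ for $u\in S^1_0(D)$, so
\begin{equation}\label{eq:ims}
\min_i\lambda_1(D\cap V_i)\leq\lambda_1(D)+E\,,\qquad \Pk(\lambda,D)\leq\sum_i\Pk(\lambda+E,D\cap V_i)\,.
\end{equation}

Throughout, $\Lambda:=\lambda^{(1+\alpha)/2}$. By \emph{rescaling} we mean the dilation $(x,y)\mapsto(\sqrt\lambda\,x,\Lambda y)$, which divides all eigenvalues by $\lambda$.

For $\eta>0$ let $h_\eta:=-\Delta+\eta^2|x|^{2\alpha}$. Its eigenvalues in $L^2(\R^n)$ are $\mu_j\eta^{2/(1+\alpha)}$. For open $G\subset\R^n$ let $\eta_j(G,\lambda)$ be the value of $\eta$ at which the $j$-th Dirichlet eigenvalue of $h_\eta$ in $G$ equals $\lambda$, and zero if there is no such value. Separation of variables gives
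\begin{equation}\label{eq:product}
N(\lambda,G\times\omega)=\sum_jN^0\big(\eta_j(G,\lambda)^2,\omega\big)\,,\qquad\eta_j(G,\lambda)\leq(\lambda/\mu_j)^{(1+\alpha)/2}=\Lambda\eta_j\,.
\end{equation}

\subsection{Proof strategy for general exponents}

We need three lemmas.

\begin{lemma}\label{weyl}
Let $\alpha>n/m$. Then $Z<\infty$, and for every bounded open $\Omega$,
$$
\liminf_{\lambda\to\infty}\Lambda^{-m}N(\lambda,\Omega)\geq\W(\R^m)\,Z\,|\Omega(0)|\,.
$$
If $\Omega=G\times\omega$ with $0\in G$, the limit exists and equality holds.
\end{lemma}

The next lemma is the new Faber--Krahn inequality. Its weight has exactly the total mass that appears in Lemma \ref{weyl}.

\begin{lemma}\label{fk}
Let $m\geq2$ and $\alpha>n/m$. There is a function $\varrho\geq0$ on $\R^n$ with $\int\varrho\,dx=Z$ such that every bounded open $D\subset\R^{n+m}$ with $\lambda_1(D)\leq1$ satisfies
$$
\int_D\varrho(x)\,dx\,dy\geq\FK(\R^m)^{m/2}.
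$$
\end{lemma}

Let $B_\delta:=\{x\in\R^n:|x|<\delta\}$ and $\mathcal M(\lambda):=\int_{1<|x|<\sqrt\lambda}|x|^{-\alpha m}\,dx$.

\begin{lemma}\label{critical}
There is an $\alpha_0>n/m$ with the following property. For $n/m\leq\alpha\leq\alpha_0$ there are $c_\pm>0$ with $c_+\leq\gamma(\R^{n+m})\,c_-$ such that, for all $\delta>0$ and all open cubes $\omega\subset\R^m$,
$$
\limsup_{\lambda\to\infty}\frac{\Pk(\lambda,B_\delta\times\omega)}{\Lambda^m\mathcal M(\lambda)}\leq c_+|\omega|\,,\qquad
\liminf_{\lambda\to\infty}\frac{N(\lambda,B_\delta\times\omega)}{\Lambda^m\mathcal M(\lambda)}\geq c_-|\omega|\,.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption, the compact set $\Sigma:=\{y:(0,y)\in\overline\Omega\}$ has measure $|\Omega(0)|$. Any neighborhood of $\Sigma$ contains $\overline{\Omega(x)}$ for all small $x$.

(b) For $\alpha<n/m$ this is the theorem of \cite{FH2} quoted in the introduction. Let $n/m\leq\alpha\leq\alpha_0$. Cover $\Sigma$ by finitely many open cubes $\omega_i$ of total measure at most $|\Omega(0)|+\epsilon$. For small $\delta$, \eqref{eq:ims} gives
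$$
\Pk(\lambda,\Omega)\leq\sum_i\Pk(\lambda+K,B_\delta\times\omega_i)+N(\lambda+K,\Omega\cap\{|x|>\delta/2\})\,.
$$
By ellipticity the last term is $O(\lambda^{(n+m)/2})=o(\Lambda^m\mathcal M(\lambda))$. On the other hand, for small $\delta$ the set $\Omega$ contains finitely many disjoint sets $B_\delta\times\omega_i'$, with cubes $\omega_i'$ of total measure at least $|\Omega(0)|-\epsilon$. This bounds $N(\lambda,\Omega)$ from below. Lemma \ref{critical} now gives $\Pl_\alpha(\Omega)\leq c_+/c_-$ as $\epsilon\to0$.

(a) By (b) we may assume $\alpha>n/m$. We rescale with $\lambda=\lambda_k$, apply Lemma \ref{fk} to each nodal domain and sum. Since $\limsup_{x\to0}|\Omega(x)|\leq|\Sigma|$, we get
$$
\FK(\R^m)^{m/2}\,\nu_k\leq\Lambda^m\int_{\R^n}\varrho(x)\,|\Omega(x/\sqrt\lambda)|\,dx\leq\Lambda^m\big(Z|\Omega(0)|+o(1)\big)\,.
$$
The claim follows from Lemma \ref{weyl}.
\end{proof}

\subsection{Proof strategy in the plane}

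Let $n=m=1$ and $\alpha>1$. Let $\phi_j\in L^2(\R)$ solve $h_{\eta_j}\phi_j=\phi_j$, normalized so that $e_j:=(\phi_j(0),\phi_j'(0))$ is $(1,0)$ for odd $j$ and $(0,1)$ for even $j$. The Dirichlet problem on $\R_+$ selects the even indices, so
\begin{equation}\label{eq:half}
N(\lambda,\R_+\times(0,T))=\sum_{j\geq1}\lfloor T\Lambda\eta_{2j}/\pi\rfloor\,.
\end{equation}

\begin{lemma}\label{osc}
The set $\mathcal E$ is countable. For $j\geq2$ we have $\phi_1(x)/\phi_j(x)\to0$ as $x\to\infty$. If $\alpha\geq5/2$, then $p(\alpha)>3/4$ and
\begin{equation}\label{eq:gap}
\eta_1\geq\eta_2+4\sum_{j\geq1}\eta_{2j}\,.
\end{equation}
\end{lemma}

By a \emph{wave} we mean a random solution of $LU=U$ in $\R^2$ of the form
\begin{equation}\label{eq:wave}
U(x,y)=v(x)+\sum_{j\geq1}A_j\phi_j(x)\cos(\eta_jy+\theta_j)\,.
\end{equation}
Here the $\theta_j$ are independent and uniform on $\R/2\pi\mathbb Z$. The data $v$ and $A_j\geq0$ are deterministic and not all zero, and they satisfy $v''+v=0$ and $\sum A_j^2<\infty$. We will see in Subsection \ref{sec:cauchy} that, almost surely, $U$ is $C^1$ and entire in $y$. By ellipticity it is real analytic off the axis $\{x=0\}$.

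\begin{proposition}\label{limits}
Let $\alpha\in(1,\infty)\setminus\mathcal E$ and let $\Omega$ satisfy Assumption \ref{ass}. Let $I$ be a sufficiently short interval centered at a given point of $\Omega(0)$. Let $u_k$ be real normalized eigenfunctions whose eigenvalues tend to infinity, let $U_k$ be their rescalings, and let $Y_k$ be uniformly distributed on $\Lambda I$. Then, with suitable factors $c_k(Y_k)>0$, a subsequence of $c_kU_k(\cdot,Y_k+\cdot)$ converges in law with respect to locally uniform convergence. Up to a positive random factor, the limit is a mixture of waves.
\end{proposition}

Given $R$ and $T$, let $Q_t:=(-R,R)\times(t,t+T)$. Let $\nu^{\rm box}_T$ be the number of nodal domains of $U$ in $\R^2$ that meet $Q_0$, and $\nu^{\rm ax}_T$ the number that meet $\{0\}\times(0,T)$.

\begin{proposition}\label{count}
Let $\alpha\in(1,\infty)\setminus\mathcal E$ satisfy \eqref{eq:gap}, let $U$ be a wave and let $R,\epsilon>0$. With probability tending to one as $T\to\infty$,
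$$
\nu^{\rm box}_T\leq\Big(\frac{\eta_1}\pi+\epsilon\Big)T\qquad\text{or}\qquad\nu^{\rm ax}_T\leq\Big(\frac{\eta_1+\eta_2}{2\pi}+\epsilon\Big)T\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Proposition \ref{lower} gives $\Pl_\alpha\geq p(\alpha)$ for rectangles, and $p(\alpha)>3/4$ is part of Lemma \ref{osc}. For the upper bound, take normalized eigenfunctions $u_k$, for $k$ in a subsequence, whose nodal counts satisfy $\nu(u_k)/k\to\Pl_\alpha(\Omega)$. By Lemma \ref{weyl} and $\W(\R)=1/\pi$, it suffices to show that
\begin{equation}\label{eq:goal}
\liminf_{k\to\infty}\Lambda^{-1}\nu(u_k)\leq\eta_1|\Omega(0)|/\pi\,.
\end{equation}
Fix $\epsilon\in(0,1)$. Below, $K$ depends only on $\alpha$ and $\Omega$. Choose finitely many disjoint intervals $I$ as in Proposition \ref{limits} that cover $\Omega(0)$ up to measure $\epsilon$. Pass to a subsequence along which the limit exists for each of them.

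\emph{Step 1. Localization.} Let $G_R:=\{|x|>R/2\}$. The number $\eta_j(G_R,2)$ is at most $K\eta_j$ and at most $\sqrt2(R/2)^{-\alpha}$. Hence $\sum_j\eta_j(G_R,2)\leq\epsilon$ for large $R$. By \eqref{eq:product}, at most $K\epsilon\Lambda$ nodal domains $D$ of $U_k$ then satisfy $\lambda_1(D\cap\{|x|>R/2\})\leq2$. By \eqref{eq:ims}, all others satisfy $\lambda_1(D\cap\{|x|<R\})\leq1+\epsilon/2$ if $R$ is large. We fix such an $R$.

Let $M_k(t)$ be the number of nodal domains of $U_k$ with $\lambda_1(D\cap Q_t)\leq1+\epsilon$. For each $s$, the boxes $Q_t$ with $t\in s+(T-\sqrt T)\mathbb Z$ cover the strip $\{|x|<R\}$, and \eqref{eq:ims} applies to them with $E=KR^{2\alpha}/T$. Averaging over $s$ we find, for large $T$,
\begin{equation}\label{eq:average}
\nu(u_k)\leq K\epsilon\Lambda+\frac1{T-\sqrt T}\int_\R M_k(t)\,dt\,.
\end{equation}
Moreover $M_k(t)\leq N(2,Q_0)\leq KT$, and $M_k(t)=0$ unless $t/\Lambda$ is within $o(1)$ of $\Omega(0)$.

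\emph{Step 2. Semicontinuity.} Fix one of the intervals $I$. By Skorokhod's theorem we may assume that $V_k:=c_kU_k(\cdot,Y_k+\cdot)\to U$ almost surely. We claim that
\begin{equation}\label{eq:semi}
\limsup_{k\to\infty}M_k(Y_k)\leq\min\big\{\nu^{\rm box}_T,\ \nu^{\rm ax}_T+2N(1+\epsilon,\R_+\times(0,T))\big\}\,.
\end{equation}
Call the left side $M$. Along a subsequence, $V_k$ has distinct nodal domains $D_{k,1},\ldots,D_{k,M}$, with signs independent of $k$, and there are normalized $w_{k,i}\in S^1_0(D_{k,i}\cap Q_0)$ with $\q[w_{k,i}]\leq1+\epsilon$. Since $S^1_0(Q_0)$ embeds compactly in $L^2$, we may assume that $w_{k,i}\to w_i$ in $L^2$. The limits are normalized, lie in $S^1_0(Q_0)$, and satisfy $\q[w_i]\leq1+\epsilon$ and $w_iw_l=0$ for $i\neq l$. In particular they are orthogonal in $L^2$ and for $\q$. Each of them vanishes on $\{U>0\}$ or on $\{U<0\}$.

A compact connected subset of a nodal domain of $U$ lies in a single nodal domain of $V_k$ for large $k$. So on each nodal domain of $U$ at most one $w_i$ is nonzero. As $\{U=0\}$ has measure zero, we get $M\leq\nu^{\rm box}_T$.

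Now discard the at most $\nu^{\rm ax}_T$ functions $w_i$ that are nonzero on a nodal domain meeting $\{0\}\times(0,T)$. The others have zero trace on the axis. This is clear if $U(0,\cdot)\not\equiv0$, since the zeros of this function are isolated. If $U(0,\cdot)\equiv0$, then $\partial_xU(0,y)\neq0$ for almost every $y$, so $U(\cdot,y)$ changes sign at $0$ and $w_i(\cdot,y)$ vanishes on one side of $0$ near this point. The variational principle in the two half-strips now gives \eqref{eq:semi}.

\emph{Step 3. Conclusion.} Condition \eqref{eq:gap} says that
$$
\frac{\eta_1+\eta_2}{2\pi}+\frac2\pi\sum_j\eta_{2j}\leq\frac{\eta_1}\pi\,.
$$
We combine this with \eqref{eq:semi}, \eqref{eq:half}, Proposition \ref{count} and the bound $M_k\leq KT$. By Fatou's lemma, $\limsup_k\E M_k(Y_k)\leq(\eta_1/\pi+K\epsilon)T$ for large $T$. We insert this into \eqref{eq:average} for each $I$. The remaining values of $t$ contribute at most $(K\epsilon+o(1))T\Lambda$ to the integral. Letting $T\to\infty$ and then $\epsilon\to0$ gives \eqref{eq:goal}.
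\end{proof}

\section{Weyl asymptotics}\label{sec:weyl}

Asymptotics of the kind stated in Lemma \ref{weyl} are classical; see \cite{VS,CDHT}. We include the short argument for the part that we use.

\begin{proof}[Proof of Lemma \ref{weyl}]
Neumann bracketing on a cube containing $\{|x|^{2\alpha}\leq\mu\}$ shows that at most $K\mu^{n(1+\alpha)/(2\alpha)}$ of the $\mu_j$ are $\leq\mu$. Thus $\eta_j\leq Kj^{-\alpha/n}$ and $Z<\infty$.

If $\omega\Subset\Omega(0)$ is open, then $B_\delta\times\omega\subset\Omega$ for some $\delta>0$. Moreover $\Lambda^{-1}\eta_j(B_\delta,\lambda)=\eta_j(B_{\delta\sqrt\lambda},1)\to\eta_j$. The lower bound follows from \eqref{eq:product}, Weyl's law in $\omega$ and Fatou's lemma. The upper bound for products follows from \eqref{eq:product} by dominated convergence, since $N^0(E,\omega)\leq KE^{m/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
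Let $f$ be an eigenfunction for the $l$-th Dirichlet eigenvalue $\eta^2$ of $\omega$. Let $\psi>0$ be the ground state of $h_\eta$ in $G$, with eigenvalue $\lambda$. Then $\psi(x)f(y)$ is an eigenfunction of $L$ with as many nodal domains as $f$. As $l\to\infty$ we have $\eta=\eta_1(G,\lambda)\sim\Lambda\eta_1$. So its index is at most
$$
N(\lambda,G\times\omega)\sim\W(\R^m)\,Z\,|\omega|\,(\eta/\eta_1)^m\sim l/p(\alpha)\,.
$$

As $\alpha\to\infty$, the variational principle shows that $\mu_j$ tends to the $j$-th Dirichlet eigenvalue of the unit ball, the first of which is simple. For $\alpha\geq1$ we have $|x|^{2\alpha}\geq|x|^2-1$, so $\mu_j\geq cj^{1/n}-1$ uniformly in $\alpha$. Hence $\sum_{j\geq2}(\mu_1/\mu_j)^{m(1+\alpha)/2}\to0$.
\end{proof}

\section{Faber--Krahn-type inequalities}\label{sec:fk}

\subsection{The weighted inequality}

We use the Cordes inequality (see \cite{Fu}): bounded nonnegative operators $S,T$ on a Hilbert space satisfy $\|S^sT^s\|\leq\|ST\|^s$ for $0<s\leq1$.

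\begin{proof}[Proof of Lemma \ref{fk}]
In $\mathcal H:=L^2(\R^n,|x|^{2\alpha}dx)$ consider the form
$$
\mathfrak a[\psi]:=\int(|\nabla\psi|^2-|\psi|^2)\,dx\,,\qquad\psi\in H^1(\R^n)\cap\mathcal H\,.
$$
The sum $\mathfrak a[\psi]+\eta^2\|\psi\|_{\mathcal H}^2$ is the form of $h_\eta-1$ in $L^2(\R^n)$. It is coercive for $\eta>\eta_1$, and its Morse index is $\#\{j:\eta_j>\eta\}$. So $\mathfrak a$ is closed and bounded below in $\mathcal H$, and the negative spectrum of the associated operator consists of the eigenvalues $-\eta_j^2$. Let $\psi_j$ be corresponding orthonormal eigenfunctions, and put
$$
\mathcal B:=\sum_j\eta_j^2\,\langle\psi_j,\cdot\rangle_{\mathcal H}\,\psi_j\,,\qquad\varrho:=|x|^{2\alpha}\sum_j\eta_j^m|\psi_j|^2 .
$$
Then $-\mathfrak a[\psi]\leq\|\mathcal B^{1/2}\psi\|_{\mathcal H}^2$ and $\int\varrho\,dx=Z$.

Regard $\ell(x):=|D(x)|$ as a multiplication operator in $\mathcal H$, and let $\beta:=\|\mathcal B^{1/2}\ell^{1/m}\|$. For $u\in C^1_c(D)$ we apply the bound on $-\mathfrak a$ for each $y$, and then the Faber--Krahn inequality in $D(x)$ for each $x$. This gives
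$$
\int_D(|u|^2-|\nabla_xu|^2)\leq\beta^2\int_D|x|^{2\alpha}\ell^{-2/m}|u|^2\leq\frac{\beta^2}{\FK(\R^m)}\int_D|x|^{2\alpha}|\nabla_yu|^2 .
$$
The inequality between the outer terms extends to $S^1_0(D)$. For a ground state of $D$ the left side is at least $\int|x|^{2\alpha}|\nabla_yu|^2>0$, because $\lambda_1(D)\leq1$. Hence $\beta^2\geq\FK(\R^m)$.

Since $m\geq2$, we can use the Cordes inequality with $s=2/m$. Bounding the operator norm by the Hilbert--Schmidt norm, we obtain
$$
\FK(\R^m)^{m/2}\leq\beta^m\leq\|\mathcal B^{m/4}\ell^{1/2}\|^2\leq\sum_j\eta_j^m\|\ell^{1/2}\psi_j\|_{\mathcal H}^2=\int_D\varrho\,dx\,dy\,.\qedhere
$$
\end{proof}

\subsection{Exponents close to the critical one}

\begin{proof}[Proof of Lemma \ref{critical}]
Let $d=n+m$ and $\W=\W(\R^d)$.

\emph{Step 1.} Let $\kappa:=\sup_B\Pk^0(1,B)/(\W|B|)$, where $B$ runs over the rectangular boxes in $\R^d$. We show that $\kappa<\gamma(\R^d)$ by the packing argument of \cite{Bo2,St,GHLS}.

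A set whose lowest Laplace eigenvalue is at most $1$ has volume at least $V:=\FK(\R^d)^{d/2}$, so $\kappa\leq\gamma(\R^d)$. Suppose equality holds. Then there is a sequence of boxes $B$ containing $(1-o(1))|B|/V$ disjoint such sets, each of volume $V+o(1)$. By \cite{BDV}, the Faber--Krahn deficit of a set controls the square of its Fraenkel asymmetry. So each of these sets differs from a ball of volume $V$ by a set of measure $o(1)$. Tile $\R^d$ by translates of $B$. Any two of the resulting balls overlap in measure $o(1)$, so they become disjoint when their radii are multiplied by $1-o(1)$. This yields packings of congruent balls with density tending to one, which is impossible for $d\geq2$.

\emph{Step 2.} Let $n/m\leq\alpha\leq n/m+1$ and let $\epsilon>0$ be small. In this step no constant depends on $\alpha$, $\omega$ or $\delta$. After rescaling, the domain is $B_{\delta\sqrt\lambda}\times\Lambda\omega$. Tile $\R^n$ by cubes $q$ of side $s$ with centers $x_q$, and let $q^+$ be the concentric open cubes of side $s+\sqrt s$. For large $s=s(\epsilon)$, \eqref{eq:ims} bounds $\Pk(\lambda,B_\delta\times\omega)$ by the sum of $\Pk(1+\epsilon,q^+\times\Lambda\omega)$ over the $q^+$ meeting $B_{\delta\sqrt\lambda}$. Also, $N(\lambda,B_\delta\times\omega)$ is at least the sum of $N(1,q\times\Lambda\omega)$ over $q\subset B_{\delta\sqrt\lambda}$.

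Choose $R=R(\epsilon)$ so that $|x|^{2\alpha}/|x_q|^{2\alpha}\in[1-\epsilon,1+\epsilon]$ on $q^+$ whenever $|x_q|>R$. For these cubes we freeze the coefficient and divide $y$ by $|x_q|^\alpha$. We obtain the Laplacian on a box whose sides are at least $s$ for large $\lambda$, since $|x_q|^\alpha=O(\Lambda/\sqrt\lambda)$. If $s$ was chosen large enough, then
\begin{align*}
\Pk(1+\epsilon,q^+\times\Lambda\omega)&\leq(1+K\epsilon)\,\kappa\,\W\,|q|\,|x_q|^{-\alpha m}\Lambda^m|\omega|\,,\\
N(1,q\times\Lambda\omega)&\geq(1-K\epsilon)\,\W\,|q|\,|x_q|^{-\alpha m}\Lambda^m|\omega|\,.
\end{align*}
For the cubes with $|x_q|\leq R$ we use \eqref{eq:product}. At most $N^0(2,q^+)$ of the numbers $\eta_j(q^+,2)$ are nonzero, and they are bounded uniformly in $\alpha$. So these cubes contribute at most $K_\epsilon\Lambda^m|\omega|$ to the upper bound.

In both cases the sum of $|q||x_q|^{-\alpha m}$ equals $(1+O(\epsilon)+o(1))\mathcal M(\lambda)$, up to an error bounded by $K_\epsilon$. Finally, $1/\mathcal M(\lambda)\to(\alpha m-n)/|\mathbb S^{n-1}|$. The two inequalities of the lemma therefore hold with
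$$
c_+=(1+K\epsilon)\kappa\W+K_\epsilon(\alpha m-n)\,,\qquad c_-=(1-K\epsilon)\W-K_\epsilon(\alpha m-n)\,.
$$
By Step 1 it remains to choose first $\epsilon$ and then $\alpha_0-n/m$ small.
\end{proof}

\section{The anharmonic oscillator}\label{sec:osc}

From now on $n=m=1$ and $\alpha>1$.

\begin{proof}[Proof of Lemma \ref{osc}]
\emph{Step 1.} For $x>0$, the substitution $t=x^{1+\alpha}/(1+\alpha)$, $g=x^{\alpha/2}\psi$ turns $-\psi''+x^{2\alpha}\psi=\mu\psi$ into $g''=(1+V)g$, where
$$
V(t)=-\frac{\alpha(\alpha+2)}{4(1+\alpha)^2t^2}-\mu\,\big((1+\alpha)t\big)^{-2\alpha/(1+\alpha)} .
$$
Since $\alpha>1$, this function is integrable at infinity, uniformly for nearby complex $(\alpha,\mu)$. The Volterra series gives a solution $g\sim e^{-t}$ that depends analytically on $(\alpha,\mu)$. In particular, $\phi_j(x)$ is asymptotic to a nonzero multiple of $x^{-\alpha/2}\exp(-\eta_jx^{1+\alpha}/(1+\alpha))$, so $\phi_1/\phi_j\to0$.

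Solving the equation down to $x=0$ shows that $\psi(0)$ and $\psi'(0)$ are analytic in $(\alpha,\mu)$. Their zeros in $\mu$ are the $\mu_j$, and they are simple by the usual Wronskian identity. So each $\eta_j$ is real analytic in $\alpha\in(1,\infty)$. As $\alpha\to\infty$ we have $\mu_j\to(j\pi/2)^2$, hence $\eta_{j+1}/\eta_j\to0$. Thus no nontrivial finite rational combination of the $\eta_j$ vanishes identically in $\alpha$. Each has countably many zeros, so $\mathcal E$ is countable.

\emph{Step 2.} Let $\alpha\geq5/2$ and $b:=3\pi/4<\alpha$. We test $h_{\eta_1}\geq1$ with $\psi=(1-x^2/b^2)_+^2$. Since $\int\psi'^2=3b^{-2}\int\psi^2$ and $\int|x/b|^{2\alpha}\psi^2\leq\int|x/b|^5\psi^2=\frac3{256}\int\psi^2$, we get
$$
(b^\alpha\eta_1)^2\geq\tfrac{256}3(1-3b^{-2})>39\,,\qquad\text{so}\qquad b^\alpha\eta_1>6.2\,.
$$

Next, let $\psi\in C^1_c(\R_+)$. Expanding $\int_b^\infty(\psi'+(x/b)^\alpha\psi)^2\geq0$ and using $\alpha\geq b$ gives
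$$
\int_b^\infty\big(\psi'^2+(x/b)^{2\alpha}\psi^2-\psi^2\big)\geq\psi(b)^2 .
$$
Also $\int_0^b(\psi'^2-\psi^2)\geq\psi(b)^2\cot b=-\psi(b)^2$. Thus $h_{b^{-\alpha}}\geq1$ on $\R_+$, that is, $b^\alpha\eta_2\leq1$.

Finally, Neumann bracketing at $x=\pm\eta_j^{-1/\alpha}$ gives $\eta_j^{-1/\alpha}\geq(j-1)\pi/2$. Hence $b^\alpha\eta_j\leq(3/2)^{5/2}(j-1)^{-5/2}$ for $j\geq3$. We have $(3/2)^{5/2}<2.76$, $\sum_{j\geq2}(2j-1)^{-5/2}<0.105$ and $\sum_{j\geq2}j^{-5/2}<0.35$. Therefore
$$
b^\alpha\Big(\eta_2+4\sum_{j\geq1}\eta_{2j}\Big)<5+4\cdot2.76\cdot0.105<6.2\,,\qquad b^\alpha\sum_{j\geq2}\eta_j<2\,.
$$
This proves \eqref{eq:gap} and $p(\alpha)>6.2/8.2>3/4$.
\end{proof}

\section{Local limits of eigenfunctions}\label{sec:limits}

In this section we prove Proposition \ref{limits}. We work with the \emph{Cauchy data} $C(y):=(U(0,y),\partial_xU(0,y))$ of a solution of $LU=U$.

\subsection{Analyticity along the singular line}\label{sec:cauchy}

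We start with an estimate of Cauchy--Kovalevskaya type. Let $R\geq1$. Suppose that $U$ and $\partial_xU$ are continuous on $[-R,R]\times\{|\zeta-y|\leq2R^{1+\alpha}\}$ and holomorphic in the second variable. Then
\begin{equation}\label{eq:ck}
|U(x,y)|+|\partial_xU(x,y)|\leq Ke^R\sup_{|\zeta-y|\leq2R^{1+\alpha}}|C(\zeta)|\qquad\text{for }|x|\leq R\,.
\end{equation}
Indeed, by the equation, the majorant
$$
\Phi(x,r):=\sum_{l\geq0}\frac{r^l}{l!}\big(|\partial_y^lU|+|\partial_y^l\partial_xU|+R^\alpha|\partial_y^{l+1}U|\big)(x,y)
$$
satisfies $|\partial_x\Phi|\leq\Phi+R^\alpha\partial_r\Phi$. So $\Phi(x,0)\leq e^R\Phi(0,R^{1+\alpha})$, and Cauchy's estimates give \eqref{eq:ck}.

The Cauchy data of the terms of the series \eqref{eq:wave} are independent and centered, with summable variances in the Bergman space of any disk. By \eqref{eq:ck}, the series and its $x$-derivative converge locally uniformly on $\R\times\C$, almost surely and in mean square.

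Now let $C_k$ be the Cauchy data of $U_k$. After a translation in $y$, the given point of $\Omega(0)$ is $0$. Put $\eta_0:=2\eta_1$ and
$$
\D_J:=\operatorname{diag}\Big(\prod_{\substack{1\leq j\leq J\\ j\text{ odd}}}(\partial_y^2+\eta_j^2),\ \prod_{\substack{1\leq j\leq J\\ j\text{ even}}}(\partial_y^2+\eta_j^2)\Big)\,,\qquad J\geq0\,.
$$

\begin{lemma}\label{holo}
There are $\delta,\rho_0>0$ such that, for large $k$, the functions $U_k$ and $\partial_xU_k$ extend continuously to $\{|x|\leq\delta\sqrt\lambda\}\times\{|\zeta|\leq\rho_0\Lambda\}$, holomorphically in $\zeta$. For each $J\geq0$ there is a $K$ such that, for large $k$,
$$
|\D_JC_k(\zeta)|\leq\Lambda^Ke^{\eta_J|\zeta|}\qquad\text{for }|\zeta|\leq\rho_0\Lambda\,.
$$
\end{lemma}

\begin{proof}
Choose $\delta$ with $[-3\delta,3\delta]^2\subset\Omega$ and put $\rho_0:=\min\{\delta/2,\delta^{1+\alpha}/4\}$ and $X:=\delta\sqrt\lambda$. Let $\chi\in C_c^\infty(-3\delta,3\delta)$ equal $1$ on $[-2\delta,2\delta]$. Set $W:=\chi(x/\sqrt\lambda)\chi(y/\Lambda)U_k$ and $F:=(L-1)W$. Both have $L^2$ norm at most $\Lambda^K$. We write $F=F_0+F_++F_-$, where $F_\pm$ is the restriction of $F$ to $\{\pm y\geq2\delta\Lambda\}$. Then $F_0$ is supported in $\{|x|\geq2X\}$.

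The Fourier transforms in $y$ satisfy $(h_\eta-1)\widehat W=\widehat F$. We recover $\D_JC_k$ on $(-\rho_0\Lambda,\rho_0\Lambda)$ by Fourier inversion. By this equation, the Cauchy data of $\widehat W$ are at most $\Lambda^K$ for $|\eta|\leq\eta_J$. So these frequencies contribute an entire function with the asserted bound. By symmetry it remains to treat
\begin{equation}\label{eq:inverse}
\int_{\eta_J}^\infty e^{i\eta y}\,\Gamma(\eta)\widehat F(\cdot,\eta)\,d\eta\,.
\end{equation}
Here $\Gamma(\eta):L^2(\R)\to\C^2$ sends $f$ to the Cauchy data at $0$ of $(h_\eta-1)^{-1}f$, multiplied by the symbol of $\D_J$. The integral is understood with a factor $e^{-\tau\eta}$, $\tau\downarrow0$.

For $|\arg\eta|<\pi/4$ the $h_\eta$ form a holomorphic family of sectorial operators with compact resolvent. Taking imaginary parts shows that $1$ can be an eigenvalue only for real $\eta$. So $(h_\eta-1)^{-1}$ has poles only at the $\eta_j$. They are simple, and the residue has range $\C\phi_j$. By parity, the symbol of $\D_J$ cancels those with $j\leq J$. Thus $\Gamma$ is holomorphic near the sector $\eta_J+\{|\arg\eta|\leq\pi/8\}$. In this sector $\operatorname{Re}h_\eta\geq2$ for large $|\eta|$, so $\|\Gamma(\eta)\|$ grows at most polynomially.

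For the part of \eqref{eq:inverse} coming from $F_-$, we rotate the contour to $\eta=\eta_J+re^{i\pi/8}$, $r\geq0$. Since $2\sin(\pi/8)>3/4$, on this ray
$$
\|e^{i\eta\zeta}\widehat F_-(\cdot,\eta)\|\leq\Lambda^Ke^{\eta_J|\zeta|-r\delta\Lambda/4}\qquad\text{for }|\zeta|\leq\delta\Lambda/2\,.
$$
So this part extends holomorphically with the asserted bound. For $F_+$ we use the conjugate ray.

For $F_0$ we keep $\eta$ real. Each component of $\Gamma(\eta)$ is integration against a real $L^2$ function $g$ that solves $g''=(\eta^2|x|^{2\alpha}-1)g$ for $|x|>X$. For large $k$ the coefficient is at least $(\eta X^\alpha/2)^2$ there. By comparison, $|g(\pm(x+X))|\leq e^{-\eta X^{1+\alpha}/2}|g(\pm x)|$ for $x>X$. Hence $\|g\|_{L^2(|x|\geq2X)}\leq e^{-2\eta\rho_0\Lambda}\|g\|$. So this part converges for $|\zeta|\leq\rho_0\Lambda$ and is at most $\Lambda^K$.

For $J=0$ the same argument applies, uniformly, to the Cauchy data at any $x\in[-X,X]$. This gives the first assertion.
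\end{proof}

\subsection{A lower bound}

The next lemma is where Assumption \ref{ass} is needed.

\begin{lemma}\label{nonsmall}
If $y_1\in\R$, $\rho>0$ and $|y_1|+\rho\leq\rho_0$, then
$$
\liminf_{k\to\infty}\Lambda^{-1}\log\sup_{|\zeta-\Lambda y_1|\leq\rho\Lambda}|C_k(\zeta)|\geq0\,.
$$
\end{lemma}

\begin{proof}
Otherwise the supremum is $O(e^{-c\Lambda})$ along a subsequence. Call $z\in\overline\Omega$ \emph{negligible} if, along this subsequence, the $L^2$ norm of $u_k$ in some neighborhood of $z$ is $O(e^{-c\Lambda})$ for some $c>0$. We apply \eqref{eq:ck} with $R$ a small multiple of $\sqrt\lambda$. Since $\sqrt\lambda=o(\Lambda)$, the point $(0,y_1)$ is negligible.

\emph{Step 1. Regular points off the axis.} We use propagation of smallness \cite{ARRV}. Let $v$ solve a uniformly elliptic equation $\operatorname{div}(A\nabla v)=0$, with symmetric Lipschitz $A$, in a connected open set $O$. For a ball $B\Subset O$ and $O'\Subset O$ one has
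$$
\|v\|_{L^2(O')}\leq K\|v\|_{L^2(B)}^\vartheta\|v\|_{L^2(O)}^{1-\vartheta},
$$
with $K$ and $\vartheta>0$ independent of $v$. We apply this to $v=e^{\sqrt\lambda\,t}u_k$, $|t|<1$, which solves $(L-\partial_t^2)v=0$. By Assumption \ref{ass} the sets $\Omega\cap\{\pm x>0\}$ are connected, so all their points are negligible. The same follows for smooth boundary points off the axis. Indeed, odd reflection in boundary normal coordinates for $dx^2+|x|^{-2\alpha}dy^2$ preserves the Lipschitz continuity of the coefficients.

For the remaining points we use a form of Rellich's argument. Let $w=\chi u_k$, where $0\leq\chi\leq1$ is smooth and $\overline\Omega\cap\supp\nabla\chi$ consists of negligible points. By Caccioppoli's inequality, $f:=(L-\lambda)w$ has norm $O(e^{-2c\Lambda})$ for some $c>0$. Put $t:=e^{-c\Lambda}$ and $\q_\lambda:=\q-\lambda\|\cdot\|^2$. For any real $w_t\in S^1_0(\Omega)$ with $\|w_t\|=\|w\|$,
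\begin{equation}\label{eq:rellich}
\q[w]-\q[w_t]=-2\langle f,w_t-w\rangle-\q_\lambda[w_t-w]\leq Kt^2-\q_\lambda[w_t-w]\,.
\end{equation}

\emph{Step 2. Corners off the axis.} Near such a point $z_0$, the set $\Omega$ is a Lipschitz epigraph in some direction $e$. Let $z_1:=z_0-se$ with $s>0$ small. Let $\chi=1$ near $z_0$, with support in a disk of radius much smaller than $s$. Then $w_t(z):=e^{-t}w(z_1+e^{-t}(z-z_1))$ lies in $S^1_0(\Omega)$. We have
$$
\q[w_t]\leq e^{-2t}(1+Kst)\,\q[w]\leq(1-t)\,\q[w]\,,\qquad\|w_t-w\|\leq Kt\sqrt\lambda\,.
$$
So \eqref{eq:rellich} gives $\q[w]\leq K\lambda^2t$, and $z_0$ is negligible.

\emph{Step 3. The axis.} Let $\chi=\chi_1(x)\chi_2(y)$. Here $\chi_1=1$ near $0$ and has small support, while $\chi_2=1$ for $y\leq y_1$ and $\chi_2=0$ for $y\geq y_1+s$, with $s$ small. Choose $y_2$ below all of $\Omega$ and set $w_t(x,y):=e^{-t/2}w(x,y_2+e^{-t}(y-y_2))$. This moves the support upwards within the slices $\Omega(x)$, so $w_t\in S^1_0(\Omega)$. The left side of \eqref{eq:rellich} equals $(1-e^{-2t})\||x|^\alpha\partial_yw\|^2$.

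Let $\Pi$ be the projection onto the $y$-frequencies $|\eta|\leq\eta_1\Lambda$. Since $h_\eta\geq\lambda$ for all other $\eta$, we have $-\q_\lambda[g]\leq\lambda\|\Pi g\|^2$. From $\partial_tw_t=\frac12w_t-\partial_y((y-y_2)w_t)$ we get $\|\Pi(w_t-w)\|\leq K\Lambda t$. By \eqref{eq:rellich} and the Poincar\'e inequality in $y$, the norm $\||x|^\alpha w\|$ is exponentially small. The inequality
$$
\mu_1\eta^{2/(1+\alpha)}\|w\|^2\leq\|\partial_xw\|^2+\eta^2\||x|^\alpha w\|^2
$$
with $\eta=\Lambda^2$, together with $\|\partial_xw\|^2\leq K\lambda$, shows that $\|w\|\to0$. The part of the axis above $y_1$ is treated in the same way. Altogether $\|u_k\|\to0$, a contradiction.
\end{proof}

\subsection{Growth near a typical point}

\begin{lemma}\label{maximal}
Let $g$ be subharmonic in $\{|\zeta|<8r\}$, with $g\leq a$ and $\sup_{|\zeta|\leq r}g\geq-a$. Let $t>0$. For all $y\in(-r,r)$ outside a set of measure $Ka/t$, where $K$ is absolute,
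$$
g(y+\zeta)\leq g(y)+t|\zeta|\qquad\text{for all }|\zeta|\leq r\,.
$$
\end{lemma}

\begin{proof}
We apply the Riesz decomposition and Harnack's inequality to $a-g\geq0$. On $\{|\zeta|\leq2r\}$ this gives $g=\int\log|\cdot-z|\,d\sigma(z)+H$, where $\sigma\geq0$ has compact support and mass at most $Ka$, and $|\nabla H|\leq Ka/r$. The lemma is trivial unless $t$ is large compared with $a/r$, so we may disregard $H$.

We sweep $\sigma$ onto $\R$ with the Poisson kernel. This preserves its mass and its potential on $\R$, and does not decrease the potential elsewhere. So we may assume that $\sigma$ lives on $\R$. We use $\log|1+z|\leq\operatorname{Re}z+|z|^2/2$ for $|z|<1$ and $\log|1+z|\leq\log(1+|z|)$ otherwise, and find
$$
\int\log\Big|1+\frac\zeta{y-s}\Big|\,d\sigma(s)\leq|\zeta|\,\Big|\int_{|y-s|>|\zeta|}\frac{d\sigma(s)}{y-s}\Big|+\int\Psi\Big(\frac{|y-s|}{|\zeta|}\Big)\,d\sigma(s)\,.
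$$
Here $\Psi(u)=\log(1+1/u)$ for $u\leq1$ and $\Psi(u)=1/(2u^2)$ for $u>1$. Since $\Psi$ is decreasing and integrable, the right side is at most $K|\zeta|$ times the sum of the maximal Hilbert transform and the Hardy--Littlewood maximal function of $\sigma$ at $y$. Both operators map finite measures to weak $L^1$; see \cite[Chapters 2 and 20]{Ma}.
\end{proof}

\subsection{Identification of the limit}

We will use the following fact three times.
\begin{itemize}
\item[$(*)$] Let $f$ be a random entire function of exponential type zero, and suppose the law of its zero set is invariant under real translations. Then $f$ is almost surely constant.
\end{itemize}
Indeed, if $f\not\equiv0$, Jensen's formula shows that it has $o(T)$ zeros in $[0,T]\times[-r,r]$ for each $r$. By Birkhoff's theorem it then has no zeros, and a function of type zero without zeros is constant.

\begin{proof}[Proof of Proposition \ref{limits}]
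Let $I=(-\rho,\rho)$ with $8\rho\leq\rho_0$, and let $r:=\rho\Lambda$.

\emph{Step 1. Compactness.} By Lemmas \ref{holo} and \ref{nonsmall}, Lemma \ref{maximal} applies to $\log|C_k|$ with $a=9\eta_0r$. So with probability at least $1-K/t$,
\begin{equation}\label{eq:tight}
|C_k(Y_k+\zeta)|\leq|C_k(Y_k)|\,e^{t|\zeta|}\qquad\text{for }|\zeta|\leq r\,.
\end{equation}
Put $c_k:=|C_k(Y_k)|^{-1}$. By the theorems of Montel, Prokhorov and Skorokhod, we may assume that along a subsequence $c_kC_k(Y_k+\cdot)\to C$ locally uniformly, almost surely. The limit is entire, real on $\R$ and of finite exponential type, and $|C(0)|=1$. For fixed $s$, the laws of $Y_k$ and $Y_k+s$ are at total variation distance $O(1/\Lambda)$. Hence the law of the ray $\R_+C$ is invariant under real translations.

For any small $\rho'>0$, cover $I$ by finitely many disks of radius $\rho'$ with real centers. Lemma \ref{nonsmall} shows that \eqref{eq:tight} implies $\log|C_k(Y_k)|\geq-2t\rho'\Lambda-o(\Lambda)$. Thus $c_k\leq e^{o(\Lambda)}$ in probability.

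\emph{Step 2. The frequencies.} Let $J\geq1$. If $\sup_{|\zeta|\leq r}|\D_JC_k|\leq e^{-9\eta_Jr}$ for infinitely many $k$, then $\D_JC=0$ almost surely, by the bound on $c_k$. Otherwise Lemma \ref{maximal} applies to $\log|\D_JC_k|$ with $a=9\eta_Jr$. In both cases the type of $\D_JC$ exceeds $t$ with probability at most $K\eta_J/t$, where $K$ is absolute. So, almost surely, the infimum over $J$ of these types is zero.

The Borel transform $\widetilde C(z)=\sum_lC^{(l)}(0)z^{-l-1}$ is holomorphic for $|z|>\tau$ precisely when $C$ has type at most $\tau$. Up to a polynomial, differentiation of $C$ corresponds to multiplication of $\widetilde C$ by $z$. Hence $\widetilde C$ extends meromorphically to $\C\setminus\{0\}$, with at most simple poles at $\pm i\eta_j$ and residues in $\C e_j$. Subtracting principal parts, we obtain unique random numbers $A_je^{i\theta_j}$, $A_j\geq0$, such that
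$$
C-S_J\ \text{ has type at most }\eta_{J+1}\,,\qquad S_J(\zeta):=\sum_{j\leq J}A_je_j\cos(\eta_j\zeta+\theta_j)\,.
$$
Translation by $s$ preserves $A_j$ and adds $\eta_js$ to $\theta_j$.

\emph{Step 3. The phases.} By ergodic decomposition we may assume that the law of $\R_+C$ is ergodic. Then $\mathcal J:=\{j:A_j>0\}$ is deterministic. If $\mathcal J$ is empty, then $C$ is constant by $(*)$, and its ray is deterministic.

Otherwise we renormalize $C$ so that $A_{\min\mathcal J}=1$. Then $C$ itself is stationary and ergodic, and all $A_j$ are deterministic. The law of $\theta=(\theta_j)_{j\in\mathcal J}$ is invariant under the linear flow with frequencies $\eta_j$. Since $\alpha\notin\mathcal E$, all its nontrivial Fourier coefficients vanish. So the $\theta_j$ are independent and uniform.

\emph{Step 4. Summability.} Fix $J$, and let $\theta^*$ arise from $\theta$ by adding $\pi$ to the $\theta_j$ with $j\leq J$. Given $\theta$, draw $C$ and $C^*$ independently from the conditional laws of $C$ given the phases $\theta$ and $\theta^*$, respectively. The pair $(C,C^*)$ is stationary, and both members have the law of $C$. The function $C-C^*-2S_J$ has type zero, so it is constant by $(*)$. Thus, for real $s$,
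$$
2\big(S_J(s)-S_J(0)\big)=C(s)-C(0)-C^*(s)+C^*(0)\,.
$$
Each term on the right has the law of $C(0)$, so the left side is tight, uniformly in $s$ and $J$. Its components are sums of independent centered terms, and their fourth moments are at most three times their squared variances. The Paley--Zygmund inequality therefore bounds the variances:
$$
\sum_{j\leq J}A_j^2\sin^2(\eta_js/2)\leq K\qquad\text{for all }s\text{ and }J\,.
$$
Averaging over $s$ gives $\sum A_j^2<\infty$.

Hence $S_J$ converges to a random entire function $S$. We have $\E|(S-S_J)^{(l)}(0)|^2\leq K\eta_{J+1}^{2l}$, so by the Borel--Cantelli lemma $S-S_J$ has type at most $\eta_{J+1}$. Thus $C-S$ has type zero. It is constant by $(*)$, and deterministic by ergodicity.

In every case $C$ is a positive multiple of the Cauchy data of a wave. By \eqref{eq:ck}, convergence of the Cauchy data implies locally uniform convergence of the solutions.
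\end{proof}

\section{Nodal domains of waves}\label{sec:count}

Let $\alpha\notin\mathcal E$ and let $U$ be a wave. It is stationary and ergodic under translations in $y$. If $U(x,\cdot)$ is not constant, let $z(x)$ be the expected number of its zeros per unit length. By Birkhoff's theorem this is also their almost sure density.

\begin{lemma}\label{zeros}
We have $z(x)\leq\eta_1/\pi$, and $z(x)\leq\eta_2/\pi$ if $A_1=0$. If $A_j>0$ for some $j\geq2$, then $\limsup_{x\to\infty}z(x)\leq\eta_2/\pi$.
\end{lemma}

\begin{proof}
By Rolle's theorem it suffices to count the zeros of
$$
f(y):=-\partial_yU(x,y)=\sum_ja_j\sin(\eta_jy+\theta_j)\,,\qquad a_j:=A_j\eta_j\phi_j(x)\,.
$$
Divide $f$ by a constant so that $\sum a_j^2=1$. The Bessel function satisfies $|J_0(\xi)|\leq(1+c\xi^2)^{-1/4}$, so the characteristic function $\prod_jJ_0(a_j\xi)$ of $f(0)$ obeys the same bound. By Esseen's concentration inequality,
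$$
\mathbb P(|f(0)|\leq s)\leq Ks\int_{|\xi|\leq1/s}(1+c\xi^2)^{-1/4}\,d\xi\leq K\sqrt s\,.
$$
Hence $\E\log|f(0)|\geq-K$, with $K$ absolute. Also $\E|f(\zeta)|^2\leq\sum a_j^2e^{2\eta_j|\operatorname{Im}\zeta|}$. Taking expectations in Jensen's formula on the disk of radius $r$, we find
$$
2r\,z(x)\leq K+\frac1{4\pi}\int_0^{2\pi}\log\Big(\sum_ja_j^2e^{2\eta_jr|\sin t|}\Big)\,dt\,.
$$
The first two claims follow as $r\to\infty$. For the third, note that the normalized coefficient $a_1$ tends to zero as $x\to\infty$, by Lemma \ref{osc}. We let first $x\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{lemma}\label{regular}
If $A_1>0$ and $A_j>0$ for some $j\geq2$, then almost surely $\nabla U\neq0$ on $\{U=0\}$.
\end{lemma}

\begin{proof}
We fix all phases except $\theta_1$ and $\theta_j$. Consider the set of $(x,y,\theta_1,\theta_j)$ where $U=0$ and $\nabla U=0$. Its parts in $\{x\neq0\}$ and in $\{x=0\}$ are real analytic sets, hence countable unions of manifolds. Suppose that its projection to $(\theta_1,\theta_j)$ has positive measure. By Sard's theorem, one of these manifolds contains the graph of a smooth map $(\theta_1,\theta_j)\mapsto(x,y)$ defined on a disk.

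Differentiating $U=0$ along this graph gives
$$
\phi_1(x)\sin(\eta_1y+\theta_1)=0\,,\qquad\phi_j(x)\sin(\eta_jy+\theta_j)=0\,.
$$
Since $\phi_1>0$, the first identity shows that $y$ does not depend on $\theta_j$. So $\sin(\eta_jy+\theta_j)\neq0$ on a dense set. The second identity then gives $\phi_j(x)=0$, so $x$ is constant. Differentiating $\partial_xU=0$ with respect to $\theta_j$ now gives $\phi_j'(x)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
\emph{Case 1: $A_1=0$.} If $U(0,\cdot)$ is constant, then $\nu^{\rm ax}_T\leq1$. Otherwise Lemma \ref{zeros} gives $\limsup\nu^{\rm ax}_T/T\leq\eta_2/\pi$ almost surely.

\emph{Case 2: $A_1>0$ and $A_j>0$ for some $j\geq2$.} By Lemma \ref{regular}, each component of $\{U=0\}$ is a simple closed curve or a properly embedded line, so it separates the plane. Hence the graph with the nodal domains as vertices and these components as edges is a tree.

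Choose $x_1>0$ with $z(x_1)\leq\eta_2/\pi+\epsilon$ and go once around the boundary of $[0,x_1]\times[0,T]$. Suppose this boundary contains $l$ zeros of $U$. We obtain a closed walk in the tree with at most $l$ steps. Such a walk uses each of its edges at least twice, so it visits at most $l/2+1$ vertices. Thus $\nu^{\rm ax}_T\leq l/2+1$.

The number of zeros on the lower side is almost surely finite, because $U(0,0)\neq0$ and $U$ is analytic for $x>0$. The number on the upper side has the same law. Hence $l/T\to z(0)+z(x_1)\leq(\eta_1+\eta_2)/\pi+\epsilon$ in probability, which gives the bound on $\nu^{\rm ax}_T$.

\emph{Case 3: $U=v(x)+A_1\phi_1(x)\cos(\eta_1y+\theta_1)$ with $A_1>0$.} Each positive nodal domain lies in $G\times\R$ for a component $G$ of $\{g>0\}$, where $g:=v+A_1\phi_1$. Since $g''+g\geq0$, every such interval has length at least $\pi$. So only finitely many of them meet $(-R,R)$.

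If $v>A_1\phi_1$ somewhere in $G$, then $G\times\R$ contains a single positive nodal domain. Otherwise it contains one in each period, confined to an interval of length $2\pi/\eta_1$ in $y$. The second alternative can occur only if $0\in G$. This is clear for $v=0$, when $G=\R$. For $v\neq0$ the interval $G$ is bounded, so these nodal domains are bounded and have $\lambda_1\leq1$. If $0\notin G$, then \eqref{eq:half} gives $2\eta_2\geq\eta_1$, contradicting \eqref{eq:gap}.

Hence at most $\eta_1T/(2\pi)+O(1)$ positive nodal domains meet $Q_0$. The same holds for the negative ones, so $\nu^{\rm box}_T\leq\eta_1T/\pi+O(1)$.
\end{proof}

\section{Additional remarks}\label{sec:final}

\subsubsection*{The range of exponents}
The restriction $\alpha\geq5/2$ entered the bound $\Pl_\alpha(\Omega)\leq p(\alpha)$ only through \eqref{eq:gap}. So $p(\alpha)$ is the optimal constant for every $\alpha\in(1,\infty)\setminus\mathcal E$ that satisfies this inequality. In the plane, the constant $\gamma(\R^2)$ is valid for $\alpha\leq\alpha_0$, where $\alpha_0>1$. By Proposition \ref{lower} it fails for every $\alpha\geq5/2$, including those in $\mathcal E$. We have not located the transition.

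\subsubsection*{Resonances}
For $\alpha\in\mathcal E$ the phases of a local limit may be correlated, and the proof of Lemma \ref{regular} breaks down. We do not know whether Theorem \ref{sharp} holds for these exponents. Our argument also does not decide whether a given exponent, say $\alpha=3$, belongs to $\mathcal E$.

\subsubsection*{Other domains and operators}
If $\Omega(0)$ has several components, the proof of Lemma \ref{nonsmall} does not exclude that an eigenfunction is exponentially small near one of them. We leave the optimal constant open in that case and for $n+m\geq3$. We have not considered the second model of \cite{FH2}, in which the ellipticity degenerates on the boundary.

\end{document}
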